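# Confinement and deconfinement in the rotor Jackiw-Rebbi model: a proof with quantum rotors and mobile quarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rotor Jackiw-Rebbi model is a cold-atom quantum field theory in which solitons of charge 1/2 play the role of quarks. Its confinement-deconfinement transition has so far rested on simulations of short chains. In this work, we prove that such a transition occurs in the thermodynamic limit, with quantum spin-1/2 rotors and mobile quarks. Writing the fermion determinant in terms of a dimer gas, we show that chiral symmetry is broken at every coupling, for an explicit window of longitudinal fields and small transverse fields. At zero transverse field we obtain the static quark potential exactly and find that it is always repulsive. Confinement is due instead to a bag of polarised rotors. At weak coupling, near the edge of the window, this bag is lighter than any pair of fractional charges. At strong coupling, two quarks have no bound state. Both regimes survive quantum fluctuations and are connected within a single gapped phase.

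**Introduction.—** Solitons of a symmetry-breaking field can carry a fraction of a fermion, both in quantum field theory [1] and in conducting polymers [2]. Topology fixes this fraction, but does not decide whether the solitons exist as free particles. That depends on their competition with integer-charged bags. In the large-$N$ Gross-Neveu model the competition ends in a tie, since the fully occupied bag has the mass of a kink-antikink pair [3].

Cold atoms allow one to design theories in which the outcome can be tuned. González-Cuadra *et al.* introduced the rotor Jackiw-Rebbi (rJR) model for this purpose [4]. Their large-$S$ calculation predicts a chirally broken vacuum. Their simulations, on chains of some tens of sites, indicate that half-charged quarks are free at one coupling and bound at another. Deconfined solitons have since been reported in a $\mathbb Z_2$ gauge chain [5]. We know of no analytical derivation of the transition.

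Earlier analytical work covers neighbouring problems. Without a transverse field, the spin-1/2 rJR model is the Falicov-Kimball chain, whose alternating ground state at the symmetric point was established in Ref. [6]. Its neutral ground states at large coupling are the most homogeneous ones [7], and phase separation at weak coupling was derived perturbatively [8]. Quantum corrections to such models have been controlled by strong-coupling expansions [9], and chiral order has been proved for lattice Gross-Neveu models with many flavours [10]. These works do not decide whether two mobile fractional charges bind.

In this article, we answer that question in two regions of the rJR phase diagram, with opposite outcomes. Our bounds hold over all rotor configurations and use no numerical input.

**The lattice model.—** In units of the tunnelling $t$, the Hamiltonian of Ref. [4] is

$$
H=\sum_i\Big[-(c_i^\dagger c_{i+1}+{\rm H.c.})+m\,s_i\big(n_i-\tfrac12\big)+h\,s_i-\Gamma S_i^x/S\Big].\tag{1}
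$$

Here $n_i=c_i^\dagger c_i$, $s_i=S_i^z/S$, $m=gS/t>0$, $h=(g/2-h_\ell)S/t$ and $\Gamma=h_{\mathsf t}S/t$. We use a ring of $N$ sites, with the boundary condition inherited from periodic hard-core bosons. By symmetry we may take $h,\Gamma\ge0$.

The charge $Q=\sum_i(n_i-\frac12)$ is an integer on even rings and a half-odd integer on odd rings. Let $e$ be the vacuum energy per site, and let $E_Q$ be the large-$N$ limit of the lowest energy at charge $Q$, minus $Ne$. All our statements hold for both the upper and the lower limit. The meson binding energy is

$$
B=2E_{1/2}-E_1 .
$$

The two Néel vacua are degenerate, so there is no string tension. As in Ref. [4], confinement means binding, that is, $B>0$.

Our results involve the functions

$$
\epsilon=\tfrac12\Big(m+\sqrt{m^2+4}-2\sqrt{m^2+1}\Big),\qquad
h_0=\frac{m^2(\mathsf K-\mathsf E)}{2\pi\sqrt{m^2+4}},\qquad
h_*=h_0+\frac{m^2}{8\pi},\tag{2}
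$$

where $\mathsf K,\mathsf E$ are the complete elliptic integrals with $k^2=4/(m^2+4)$. Let $\mathcal A$ consist of the points with $h<h_0$, together with those with $h\le h_*-\beta m^2$ and $m<m_0(\beta)$. Here $\beta>0$ is arbitrary and $m_0(\beta)$ is sufficiently small. We find the following.

*(I) Chiral symmetry breaking.* For $(m,h)\in\mathcal A$, any $S$ and small enough $\Gamma$, large even rings have two asymptotically degenerate ground states below an $N$-independent gap. They obey $(-1)^{i-j}\langle s_is_j\rangle\ge1-C\Gamma$. Moreover, $|E_Q(\Gamma)-E_Q(0)|\le C\Gamma E_Q(0)$, with $C$ independent of $Q$.

*(II) Static potential.* At $\Gamma=0$, an elementary quark has energy $\epsilon-h$. The potential $V(d)$ between two of them is given by Eq. (11) and is strictly positive for all $m$ and $d$.

*(III) Deconfinement.* Let $m\ge3/2$ and $h<2h_0-\epsilon$, a range that is non-empty for all $m\ge2$. Then $B=0$ and two quarks have no bound state. This holds for any $S$ at $\Gamma=0$, and for $S=1/2$ at all small enough $\Gamma$.

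*(IV) Confinement.* Let $h=h_*-\beta m^2$ with $0<\beta\le1/200$. For small enough $m$, any $S$ and then small enough $\Gamma$, one has $B>m/100$. More generally, for a fixed positive integer $Q\le1/(600\beta)$, $E_Q$ lies below the energy of any two half-odd charges.

**Dynamical mass generation from a dimer gas.—** We begin at $\Gamma=0$, where the $s_i$ are conserved. By Appendix A, it suffices to consider $s_i=\pm1$ on an infinite chain, alternating outside a finite region. A *wall* is a bond $b$ with $\sigma_b=(s_b+s_{b+1})/2\ne0$. We write $\nu=\sum_b\sigma_b^2$ for the number of walls and $M=\sum_b\sigma_b$ for the magnetisation. Half-odd charges correspond to odd $\nu$.

Let $\mathsf D=T+ms$ be the single-particle Hamiltonian, with $T$ the tunnelling matrix. Filling its negative levels gives the energy $\Omega+hM$ above the vacuum, where $\Omega$ is $-\frac12{\rm Tr}|\mathsf D|$ minus its Néel value. Any other filling costs more.

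On an open chain, the determinant is a sum over sets of non-overlapping dimers,

$$
\det(z-\mathsf D)=\prod_i(z-ms_i)\sum_{\rm sets}\ \prod_{b\in{\rm set}}x\,\zeta^{-\sigma_b},\qquad x=\frac1{m^2-z^2},\quad\zeta=\frac{z-m}{z+m}.
$$

For $z=iy$, the modulus of the prefactor does not depend on $s$. Since $\int_0^\infty\log(1+E^2/y^2)\,dy=\pi|E|$, we obtain

$$
\Omega=-\frac1\pi\int_0^\infty\log|F(iy)|\,dy,\qquad F=\langle\zeta^X\rangle,\qquad X=-\sum_b\sigma_b\eta_b .\tag{3}
$$

The average is over a dimer gas with activity $x$ and occupations $\eta_b$. The levels of $\mathsf D$ in the gap $(-m,m)$ are the zeros of $F(z)$. Setting $1/x=4\sinh^2\kappa$, the transfer matrix of the gas gives

$$
\langle\eta_b\rangle=\tfrac12(1-\tanh\kappa),\qquad{\rm Cov}(\eta_b,\eta_{b'})=\frac{(-e^{-2\kappa})^{|b-b'|}}{4\cosh^2\kappa}.\tag{4}
$$

At fixed $x>0$, the zeros of $F$ in $\zeta$ are real and negative. This is a case of the Heilmann-Lieb theorem [11]. Indeed, $F$ is proportional to $\det[{\rm diag}(\zeta^{s_i/2})+\sqrt x\,A]$ with $A$ real and antisymmetric. Off the negative axis this matrix has a positive Hermitian part, so it is invertible.

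Up to a constant, $X$ is therefore a sum of at most $\nu$ independent Bernoulli variables, with probabilities $p_j$. Hence

$$
|F(iy)|^2=\prod_j\big[1-4p_j(1-p_j)m^2x\big]\le e^{-4m^2x\,{\rm Var}X}.\tag{5}
$$

The Fourier transform of $(-e^{-2\kappa})^{|b|}$ is at least $\tanh\kappa$. Thus ${\rm Var}X\ge\nu\tanh\kappa/(4\cosh^2\kappa)$, and

$$
-\log|F(iy)|\ge\frac{2m^2\nu}{(y^2+m^2)^{1/2}(y^2+m^2+4)^{3/2}}.\tag{6}
$$

Integration gives $\Omega\ge h_0\nu$. Since $|M|\le\nu$, we obtain for $h<h_0$

$$
\Omega+hM\ge\gamma\nu,\qquad\gamma>0.\tag{7}
$$

A convex combination of $\Omega\ge h_0\nu$ with Eq. (12) below extends Eq. (7) to all of $\mathcal A$. There the vacuum is Néel ordered and the fermions have mass $m$.

For small $m$, $h_*\simeq\frac{m^2}{4\pi}[\log(8/m)-\frac12]$. The half-filled polarised state beats the Néel state above $h\simeq\frac{m^2}{4\pi}[\log(8/m)+\frac12]$. The large-$S$ critical field of Ref. [4], $\frac{m^2}{4\pi}[\log(2/m)+\frac12]$, thus has the exact leading logarithm, but the ordered phase extends beyond it.

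**The static quark potential.—** If all walls have $\sigma_b=-1$, then $F=\prod_j(z-f_j)/(z+m)$ with $f_j=m(2p_j-1)$. For a single wall, Eq. (4) gives $f_0=-m\tanh\kappa$, so

$$
|F(iy)|^2=\frac{[y^2+(\sqrt{m^2+1}-1)^2]\,[y^2+(\sqrt{m^2+1}+1)^2]}{(y^2+m^2)(y^2+m^2+4)} .\tag{8}
$$

Equation (3) then yields $\Omega=\epsilon$. Two such walls lie at an odd distance $d$, and the mean and variance of $X$ fix

$$
f_\pm=f_0\pm\Delta,\qquad\Delta=\frac{m\,e^{-\kappa d}}{\cosh\kappa}.\tag{9}
$$

In both cases the up sites are isolated. By the min-max principle, at most $N_-$ levels lie below $m$, where $N_-$ counts the down sites. Filling $N_-$ levels gives charge $1/2$ per wall, and we call these walls elementary quarks.

For large $m$ the filled levels are all negative, and one of them can change sign only when $F(0)=0$. This never happens for one wall. For two walls it happens at a single value of $m$, because $f_+/m$ decreases with $\kappa$. Let $E_+$ be the positive filled level if there is one, and zero otherwise. Then $V(d)=\Omega-2\epsilon+E_+$.

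Suppose that $f_+>0$ at $z=0$. Near the band edge, $f_+\simeq m[1-(d+1)\kappa]$ falls below $z=m-O(\kappa^2)$. The equation $z=f_+$ therefore has a root in $(0,m)$, which is $E_+$. Since $\kappa$ is smaller there than at $z=0$, we have in all cases $E_+\ge\max\{f_+(0),0\}$.

For a function $f(y)$, integration by parts gives

$$
\int_0^\infty\log\Big(1+\frac{f^2}{y^2}\Big)dy=\pi|f(0)|+2\int_0^\infty f'\arctan\frac fy\,dy.\tag{10}
$$

We apply this to $f_\pm$ and $f_0$. Both $f_0$ and $\Delta$ decrease with $y$, and $|f_+|+|f_-|-2|f_0|=2\max\{f_+,0\}$. With $a_j=\arctan(f_j/y)$, the result is

$$
V(d)=E_+-\max\{f_+(0),0\}+\frac1\pi\int_0^\infty\Big[|f_0'|(a_++a_--2a_0)+|\Delta'|(a_+-a_-)\Big]dy.\tag{11}
$$

Clearly $a_+>a_-$. Also $a_++a_->2a_0$, since $a_++a_-$ increases with $\Delta$ when $f_0<0$. Hence $V(d)>0$, and $V(d)\to0$ as $d\to\infty$. This proves (II).

At $\Gamma=0$, then, two elementary quarks never attract, whatever the coupling or the longitudinal field. Confinement requires additional walls.

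**Deconfinement at strong coupling.—** Take $m\ge3/2$ and $h<2h_0-\epsilon$. Note that $h_0\le\epsilon$, by Eq. (6) with $\nu=1$. Also

$$
\epsilon\le\big(\sqrt{m^2+4}+\sqrt{m^2+1}\big)^{-1}<\tfrac14 .
$$

The configurations with $Q=1$ fall into three classes.

- Those with $\nu\ge4$ cost at least $4(h_0-h)>2(\epsilon-h)$.
- Those with $\nu\le2$ and $M\ge0$ must fill the level of index $N_-+1+M/2$. By Cauchy interlacing with the restriction of $\mathsf D$ to the up sites, this level is at least $m-1>2\epsilon$.
- The remaining ones consist of two elementary quarks and cost $2(\epsilon-h)+V(d)$.

For $Q=1/2$, configurations with $\nu\ge3$ cost at least $3(h_0-h)>\epsilon-h$, and a wall with $\sigma_b=+1$ costs at least $\epsilon+m-1$.

Therefore $E_{1/2}=\epsilon-h$ and $E_1=2E_{1/2}$, and the latter is not attained at any finite distance. This is (III) at $\Gamma=0$.

To see that the range of $h$ is non-empty, put $u=1/(m^2+4)$ and use $\mathsf K-\mathsf E\ge\pi u(1+\frac32u)$. Then

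$$
2h_0/\epsilon\ge(1-4u)\big(1+\tfrac32u\big)\big(1+\sqrt{1-3u}\big),
$$

which exceeds 1 for $u\le1/8$, that is, for $m\ge2$.

**Confinement in the continuum regime.—** For $m\ll1$ and $h$ close to $h_*$, a region of polarised rotors costs little energy. The fermions are massless inside it, as in the soliton bag model [12]. To prove binding, we must compare this bag with every fractional charge, including those with a polarised core.

Appendix B provides the two bounds needed. First, for any $\delta>0$ and small enough $m$, every configuration obeys

$$
\Omega\ge(h_*-\delta m^2)|M|+(\mu_0-\delta)\,m\,\mathbf 1_{\nu\ {\rm odd}},\qquad\mu_0=\frac1{6\pi}+\frac{\log3}{8\pi}.\tag{12}
$$

Second, a block of about $2\pi Q/m$ down rotors carries integer charge $Q$. At $h=h_*-\beta m^2$ it gives, as $m\to0$,

$$
\frac{E_Q}m\le2\pi\beta Q+\frac12-\frac1\pi-\frac{\pi}{24(1+\pi Q)}+o(1).\tag{13}
$$

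Taking $\delta<\beta$ in Eq. (12), any half-odd charge costs at least $(\mu_0-\delta)m$. Now $2\mu_0>0.1935$, whereas $\frac12-\frac1\pi<0.1817$. The bag is therefore lighter than any two half-odd charges when $\beta Q\le1/600$.

For $Q=1$, the last explicit term in Eq. (13) is below $-0.0316$, which outweighs $2\pi\beta$ for $\beta\le1/200$. Thus $B\ge[0.0118-o(1)]m$. This is (IV) at $\Gamma=0$.

**Quantum fluctuations and the confinement-deconfinement transition.—** The transverse field is an extensive perturbation, whereas $B$ is a finite energy difference. We thus need a bound that is uniform in $N$. Let $K_0$ denote $H-Ne$ at $\Gamma=0$. In Appendix C we deduce from Eq. (7) that, for small $\Gamma$, there is a charge-conserving unitary $U$ with

$$
(1-C\Gamma)K_0-o(1)\le U^\dagger(H-Ne)U\le(1+C\Gamma)K_0+o(1)\tag{14}
$$

on both even and odd rings as $N\to\infty$. It also satisfies $\|U^\dagger s_iU-s_i\|\le C\Gamma$.

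The min-max principle now gives (I). In particular, the strict inequalities of (IV) persist for small $\Gamma$.

Deconfinement needs a separate argument. The potential $V(d)$ vanishes at large distances, so an arbitrarily weak induced attraction could in principle bind the quarks. In Appendix D we show that, for $S=1/2$, their kinetic energy prevents this. That completes (III).

Finally, start at a point covered by (IV), lower $h$ to zero, and then raise $m$ to 2. The constant $\gamma$ is bounded below along this path, so a single small $\Gamma>0$ keeps the vacuum gapped and ordered throughout. For $S=1/2$, the binding energy is positive at the start and vanishes identically near the end. It is therefore non-analytic in between. This is the confinement-deconfinement transition.

**Conclusions and outlook.—** We have proved that the quantum rJR model has both confined and deconfined quarks within one chirally broken phase. The binding comes from a polarised bag, while elementary quarks always repel in the static limit.

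Several questions remain open. Our thresholds for small $m$ and small $\Gamma$ are not explicit. We have not located the transition or determined its order, and the couplings $gS\approx t$ simulated in Ref. [4] lie between the regions covered by (III) and (IV). Finite densities are also outside our analysis. The exact energy (3) should be a useful starting point for these problems.

## Appendix A: Rings and general spin

In this Appendix, we reduce the problem at $\Gamma=0$ to signs on an infinite chain.

Cutting a ring and attaching alternating tails changes the energy by a bounded amount. On a ring, Eq. (7) therefore holds up to an additive constant. This disposes of configurations with more than some fixed number $\nu_0$ of walls.

Any other configuration contains an alternating stretch of length $l\ge N/\nu_0-1$. Write the ring determinant as a trace of transfer matrices and keep the dominant eigenvalue on that stretch. On the imaginary axis its modulus is $e^{\kappa N}[\,|F|+O(e^{-\kappa l})]$. At most $O(\nu_0)$ levels lie in the gap, so the logarithm is uniformly integrable at $y=0$. These levels also converge, since their eigenfunctions decay along the stretch. The energy at each fixed charge thus converges uniformly to its value on the infinite chain, and Eq. (7) holds on large rings with a smaller $\gamma$.

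For general $S$, the lowest energy at fixed charge is a minimum of functions linear in $s$, so it is concave on $[-1,1]^N$. Replacing each $s_i$ by an independent random sign of mean $s_i$ does not raise the average energy. Hence the minima occur at $s_i=\pm1$, and $K_0\ge\gamma\nu$ holds for every $S$, with $\nu=\frac12\sum_i(1+s_is_{i+1})$.

## Appendix B: Energies of fractional charges and bags

In this Appendix, we derive Eqs. (12) and (13). Set

$$
y=mY,\qquad Y=\sinh\vartheta,\qquad\lambda=\cosh\vartheta,\qquad r=e^{-\vartheta}.
$$

On an open chain, $\det(iy-\mathsf D)=i^NZ_N$ with $Z_k=(y+ims_k)Z_{k-1}+Z_{k-2}$. Each step is a $2\times2$ matrix of norm $e^\kappa$.

Group the sites into cells $(s,s')$, with $\sigma=(s+s')/2$ and $w=(s-s')/2$. A cell is *Néel* if $w=\pm1$ and *polarised* if $\sigma=\pm1$. After a fixed unitary change of basis, its matrix is

$$
1+m\begin{pmatrix}Y+i\sigma&w\\ w&-Y-i\sigma\end{pmatrix}+O(m^2),\tag{B1}
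$$

uniformly for bounded $\vartheta$.

*Lower bound.—* Fix $\vartheta\in[\vartheta_1,\vartheta_2]\subset(0,\infty)$. Propagate the dominant eigenvector of the left tail, and write it as a multiple of $(1,rR)$, with $R=\xi+i\chi$. Define the *loss* of a cell as $2\kappa$ minus the logarithm of the growth in norm. The losses are non-negative and sum to $-\log|F|$.

Up to $O(m^2)$, a cell changes $R$ by $m\dot R$ and has loss $m\ell$, where

$$
\begin{aligned}
\text{Néel:}\quad&\dot R=(w-R)(1/r+rwR),&&\ell=\frac{r|R-w|^2}{1+r^2|R|^2},\\
\text{polarised:}\quad&\dot R=-2(Y+i\sigma)R,&&\ell=r+\frac{2Yr^2|R|^2}{1+r^2|R|^2}.
\end{aligned}
$$

Both flows point strictly inwards on circles of radius slightly above 1, so $|R|\le1+o(1)$ along the chain. For $|R|\le1$ we have $1+r^2|R|^2\le2\lambda r$, and hence

$$
\ell\ge\frac{|R-w|^2}{2\lambda}\quad\text{(Néel)},\qquad\ell-r\ge\frac{Yr}\lambda|R|^2\quad\text{(polarised)}.\tag{B2}
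$$

For odd $\nu$, $\xi$ travels between the two Néel fixed points, say from $1$ to $-1$. As in a Bogomolny bound [13], we compare the loss with a total derivative. Define

$$
\phi(\xi)=\frac{Yr^2}{\lambda}\,\xi\quad(0\le\xi\le1),\qquad
\phi(\xi)=\min\Big\{\frac Y\lambda|\xi|,\ \frac{1+\xi}{4\lambda^2}\Big\}\quad(-1\le\xi\le0).
$$

Since $4Y\lambda r^2\le1$, we have $\phi\le(1+\xi)/4\lambda^2$ on the whole interval. We claim that $-\phi\dot\xi$ is at most the relevant right-hand side in Eq. (B2).

- For $w=1$, $\dot\xi=(1-\xi)(1/r+r\xi)+r\chi^2\ge0$.
- For $w=-1$, $-\dot\xi\le2\lambda(1+\xi)+r\chi^2$. Multiplying by $(1+\xi)/4\lambda^2$ gives at most $|1+R|^2/2\lambda$.
- For a polarised cell, $-\dot\xi\le2(Y\xi+|\chi|)$. Using $2Y=1/r-r$, the claim reduces to $(r\xi-|\chi|)^2\ge0$ for $\xi\ge0$, and to $(|\xi|-r|\chi|)^2\ge0$ for $\xi\le0$.

To return to the lattice, multiply $\phi$ by $1-\delta'$ and cut it off smoothly within $\delta'$ of $\xi=\pm1$. On the support of the new weight, a Néel cell has a loss of at least a positive constant times $m$. The spare fraction $\delta'$ then absorbs the $O(m^2)$ errors and the $o(1)$ excess of $|R|$. Off the support we use only that the exact loss is non-negative. In polarised cells the errors are absorbed by the term $mr$.

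There are at least $(|M|-\mathbf 1_{\nu\ \rm odd})/2$ polarised cells. Summing over cells, and letting $\delta'\to0$ after $m\to0$, gives

$$
-\log|F|\ge\frac{mr}2\big[1-o(1)\big]|M|+\mathbf 1_{\nu\ \rm odd}\Big[\int_{-1}^1\phi\,d\xi-o(1)\Big],
$$

$$
\int_{-1}^1\phi\,d\xi=\frac{Yr^2}{2\lambda}+\frac{Y}{2\lambda(1+4Y\lambda)} .
$$

We integrate this with $dy/\pi=m\lambda\,d\vartheta/\pi$, and use Eq. (6) outside $[\vartheta_1,\vartheta_2]$. Inside the interval, the coefficient of $|M|$ is $\frac{m^2}{4\pi}(1+r^2)\,d\vartheta$, where Eq. (6) would give $\frac{m^2}{4\pi}\,d\vartheta$. As the interval exhausts $(0,\infty)$, the gain tends to $m^2/8\pi$, which turns $h_0$ into $h_*$.

Since $4Y\lambda\le4\lambda^2-2$, the remaining term is at least

$$
\frac m{2\pi}\Big[\int_0^\infty Yr^2\,d\vartheta+\int_1^\infty\frac{d\lambda}{4\lambda^2-1}\Big]=\frac m{2\pi}\Big[\frac13+\frac{\log3}4\Big]=\mu_0m .
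$$

This proves Eq. (12).

*Upper bound.—* Replace $\nu/2$ consecutive Néel cells by cells with $\sigma=-1$, and let $m\to0$ with $m\nu/2\to L$. By Eq. (B1), uniformly for $0\le Y\le\Lambda$, the ratio of $Z_N$ to its vacuum value tends to

$$
e^{-(r+i)L}\,\frac{1+r^2e^{-2(Y-i)L}}{1+r^2}.\tag{B3}
$$

By the argument principle, the state with all negative levels filled has charge $-\pi^{-1}\arg Z_N$ at $y\to0^+$, with the branch fixed at $y=\infty$. Flipping one rotor is a rank-one change, which shifts this phase by less than $\pi$ at any $y>0$. The phase therefore follows Eq. (B3) continuously from $L=0$. For $L=\pi Q$ it equals $-\pi Q$, so the charge is $Q$.

For $Y>\Lambda$, Eqs. (4) and (5) applied to $\nu$ consecutive walls give

$$
-\log|F|\le\frac{m^2(\nu\tanh\kappa+1)}{2y^2\cosh^2\kappa}.
$$

The integral of this exceeds that of the right-hand side of Eq. (6) by $O(m/\Lambda)$. Together with the term $rL$ from Eq. (B3), it accounts for $h_*\nu$ as $\Lambda\to\infty$. Hence

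$$
\Omega\le h_*\nu+\frac m\pi\int_0^\infty\log\frac{1+r^2}{1+r^2e^{-2YL}}\,dY+o(m).
$$

The numerator contributes $\pi/2-1$ to the integral. Since $r\ge e^{-Y}$, the denominator subtracts at least $\pi^2/[24(1+L)]$. Adding $hM=-h\nu$ gives Eq. (13).

## Appendix C: Stability under the transverse field

In this Appendix, we derive Eq. (14). We adapt the gap-stability method of Refs. [14], together with an idea of Ref. [15] for removing a free-fermion vacuum. We use the boson representation, in which $H=\sum_jk_j$ is a nearest-neighbour spin chain.

An operator is *almost local* at $j$ if it lies within $O(l^{-\infty})$ of one supported within distance $l$ of $j$, uniformly in $N$. We use two established facts [16,17].

(a) For any width $\gamma_1>0$, there is an even real function $\mathsf w$, decaying faster than any power, with unit integral and Fourier support in $[-\gamma_1,\gamma_1]$. Define $U(\Gamma)$ by $U(0)=1$ and

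$$
\partial_\Gamma U=i\int dv\,\mathsf w(v)\int_0^vdu\;e^{iuH}(\partial_\Gamma H)e^{-iuH}\,U .
$$

Then $U$ transports the spectral projection of any part of the spectrum that stays isolated by a gap of at least $\gamma_1$.

(b) By Lieb-Robinson bounds, almost locality is preserved by the filter $\mathcal F_\Gamma(A)=\int dv\,\mathsf w(v)e^{ivH}Ae^{-ivH}$, by conjugation with $U$, and by their $\Gamma$-derivatives. It is also preserved by conjugation with a unitary generated by exponentially decaying local terms. The results on rings of $N$ and $N+1$ sites agree up to $O(N^{-\infty})$.

*Product vacua.—* Let $\omega=\sqrt{T^2+m^2}$ and $\mathsf X=\frac14[\arctan(T/m),s]$. Let $\mathcal U_0$ be the second quantisation of $e^{\mathsf X}$. For alternating $s$, which anticommutes with $T$, one has $e^{-\mathsf X}\mathsf De^{\mathsf X}=s\,\omega$. In this frame the two vacua $|\pm\rangle$ are product states with $n_i=(1-s_i)/2$.

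For general $s$, compare $e^{-\mathsf X}\mathsf De^{\mathsf X}$ with $\frac12\{{\rm sgn}\,s,\omega\}$, where ${\rm sgn}\,0=1$. Both matrices decay exponentially, depend exponentially weakly on distant rotors, and coincide for alternating $s$. Their difference thus has trace norm at most $C\nu$.

The second matrix does not connect up sites to down sites. It is at least $m$ on the former and at most $-m$ on the latter. Its trace over the down sites is the vacuum energy up to $O(\nu)$. Therefore

$$
\mathcal U_0^\dagger K_0\,\mathcal U_0\ge\frac m2\sum_i\big[1+s_i(2n_i-1)\big]-C\nu .
$$

A convex combination with $K_0\ge\gamma\nu$ gives

$$
\mathcal U_0^\dagger K_0\,\mathcal U_0\ge\gamma'\mathcal N,\qquad\mathcal N=\tfrac12\sum_i\big[2+s_is_{i+1}+s_i(2n_i-1)\big].\tag{C1}
$$

We work in this frame from now on.

*A relative bound.—* Let $\Pi_{j,l}$ project on the states that differ from both vacua within distance $l$ of $j$. It is bounded by a constant times the sum of the terms of $\mathcal N$ in that interval.

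Suppose $W_j$ is self-adjoint and almost local, with size $O(\Gamma)$, and annihilates both vacua up to $O(N^{-\infty})$. Since the vacua are product states, its truncations obey

$$
W_j^{(l)}(1-\Pi_{j,l})=\Gamma\,O(l^{-\infty}),\qquad l\le N/4.\tag{C2}
$$

Write $W_j$ as the telescoping sum of the increments of $\Pi_{j,l}W_j^{(l)}\Pi_{j,l}$. The $l$-th increment has norm $\Gamma\,O(l^{-\infty})$ and acts within the range of $\Pi_{j,l}$. Summing over $l$ and $j$,

$$
\pm\sum_jW_j\le C\Gamma\mathcal N+O(N^{-\infty}).\tag{C3}
$$

*The flow.—* On an even ring, let $\gamma_0$ be the gap of $K_0$ above its two vacua, and choose $\gamma_1\le\gamma_0/2$. Suppose the gap stays above $\gamma_0/2$ on $[0,\Gamma]$, and set

$$
W_j=U^\dagger\mathcal F_\Gamma\big(k_j(\Gamma)\big)U-\mathcal F_0\big(k_j(0)\big).
$$

The filter leaves $H$ unchanged, so $\sum_jW_j=U^\dagger H(\Gamma)U-H(0)$. By (b), $W_j$ is almost local and of size $O(\Gamma)$. By (a), it preserves the span of $|\pm\rangle$, and locality gives $\langle+|W_j|-\rangle=O(N^{-\infty})$.

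Translation by one site exchanges the vacua. Hence $(W_j+W_{j+1})/2$ has the same expectation value in both. We replace $W_j$ by this average minus that value, which is the shift in $e$. Equations (C1)–(C3) then give Eq. (14).

Equation (14) shows that the gap is at least $(1-C\Gamma)\gamma_0-o(1)$. By continuity, the assumption on the gap therefore holds up to an $N$-independent value of $\Gamma$.

On odd rings, we define $U$ and $W_j$ by the same formulas. The local property (C2) carries over from the ring with $N+1$ sites by (b), so Eq. (14) holds there too. Finally, the generator of $U$ has a bounded commutator with $s_i$, which gives $\|U^\dagger s_iU-s_i\|\le C\Gamma$.

## Appendix D: Absence of bound states of mobile quarks

In this Appendix, we prove (III) for $S=1/2$ and small $\Gamma>0$. All eigenstates of $K_0$ used below are chosen with positive amplitudes in the original boson occupation basis.

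*Isolated bands.—* On an odd ring with $Q=1/2$, the estimates in the main text show that the one-quark states $|b\rangle$ are separated by a gap from all other states.

On an even ring with $Q=1$, the lowest states $|b_1,b_2\rangle$ have one quark on an even bond and one on an odd bond, at a distance $d\le N/2$. The values $V(d)$ accumulate only at zero. For a small $v_0<V(1)$ that is not among them, the states with $V(d)<v_0$ therefore form an isolated band. This band excludes $d=1$.

By Eq. (14), these gaps persist for small $\Gamma$. Choose $\gamma_1$ below half of each. Applying (a) in each charge sector, the low-lying spectra are those of $K_0+\sum_jW_j$ restricted to the two bands.

Fermi projections in a gap decay exponentially and depend exponentially weakly on distant rotors [18]. Together with Eq. (C2), this makes $W_j$ smaller than any inverse power of the distance from $j$ to the quarks when it acts on a band state. The same holds for its $\Gamma$-derivatives.

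Conjugation by $\prod_i2S_i^z$ reverses $\Gamma$ and acts as a constant on each band. All matrix elements of $W_j$ within a band are thus even in $\Gamma$, and hence $O(\Gamma^2)$.

*One quark.—* The amplitudes $\tau_n=\langle b+2n|\sum_jW_j|b\rangle$ are real, symmetric and rapidly decaying in $n$. At order $\Gamma^2$ only two rotors flip, so the only hopping term is $\tau_{\pm1}=-J\Gamma^2$. Second-order perturbation theory gives

$$
J=\sum\int_0^\infty du\;\langle\psi_{b+2}|e^{-u(K''-\epsilon+h)}|\psi_b\rangle .
$$

Here $\psi_b$ is the fermionic part of $|b\rangle$. The sum runs over the two intermediate rotor configurations, with Hamiltonians $K''$. Both integrands are non-negative in the boson basis.

To show that $J$ is bounded below uniformly in $N$, take the intermediate configuration with four consecutive down rotors. Its single-particle Hamiltonian $\mathsf D''\le\mathsf D$ is a rank-one change of $\mathsf D$, at a site where the quark's bound state does not vanish. By strict interlacing, a fixed energy interval lies above the filled levels of $\mathsf D$ and below the empty levels of $\mathsf D''$.

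Any unit vector filled for $\mathsf D$ has $\mathsf D''$-energy below this interval. It therefore has a fixed positive weight on the filled space of $\mathsf D''$. The principal angles between the two filled spaces thus stay away from $\pi/2$, and their squared sines have a bounded sum by locality.

The overlap of the two Slater determinants is the product of the cosines, so it is bounded below. By reflection, the same holds for $\psi_{b+2}$. The ground state of $K''$ dominates the integrand at large $u$, and so $J>0$.

Using $1-\cos nk\le n^2(1-\cos k)$, the quark dispersion obeys, for small $\Gamma$,

$$
\hat\tau(k)-\hat\tau(0)\ge J\Gamma^2(1-\cos k),\qquad E_{1/2}=\epsilon-h+\hat\tau(0).\tag{D1}
$$

*Two quarks.—* Within the two-quark band,

$$
\Big\langle b_1',b_2'\Big|\sum_jW_j\Big|b_1,b_2\Big\rangle=\tau_{(b_1'-b_1)/2}\,\delta_{b_2b_2'}+\delta_{b_1b_1'}\,\tau_{(b_2'-b_2)/2}+\Gamma^2O(D^{-\infty}),\tag{D2}
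$$

where $D$ is the diameter of the four positions.

To see this, note first that long jumps are suppressed by the almost locality of $W_j$. Next, the path from $\mathsf D$ through $\mathsf D''$ to the displaced quark is gapped, as shown above. The flow (a) along this path moves one quark by a real, almost local unitary, which depends on a distant second quark only through $O(d^{-\infty})$ terms. Transition amplitudes thereby become local expectation values. These agree with their one-quark values up to $O(d^{-\infty})$, which gives Eq. (D2).

Let $\psi(b_1,b_2)$ be a normalised band wavefunction, extended by zero to the excluded distances. By the Schur test, the remainder in Eq. (D2) contributes at most $C\Gamma^2\sum|\psi|^2/d^4$ in modulus. Since $\psi$ vanishes at $d=1$, the discrete Hardy inequality on each half of the ring gives

$$
\sum|\psi(b_1+2,b_2)-\psi(b_1,b_2)|^2\ge\sum\frac{|\psi|^2}{d^2}.
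$$

Combining this with Eq. (D1), the energy of $\psi$ exceeds $2E_{1/2}$ by at least

$$
\sum\Big[V(d)+\frac{J\Gamma^2}{2d^2}-\frac{C\Gamma^2}{d^4}\Big]|\psi|^2-o(1)\ \ge\ \frac{J\Gamma^2}4\sum\frac{|\psi|^2}{d^2}-o(1).\tag{D3}
$$

The last step is immediate for $d^2\ge4C/J$. For the finitely many smaller distances it holds at small $\Gamma$, because $V(d)>0$.

Two broad, well-separated wave packets have an energy approaching $2E_{1/2}$. Hence $B=0$. By Eq. (D3), the ground-state probability of any fixed distance tends to zero as $N\to\infty$, so there is no bound state. All constants are uniform in a neighbourhood of the chosen $(m,h)$.
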